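# Classification of word solutions to the Zamolodchikov tetrahedron equation on arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all triples of group words which define a tetrahedron map on every group. We assume no invertibility, no Lax representation and no bound on the length of the words. Up to two symmetries, such a triple is an elementary extension of a Yang–Baxter map, or is given by a single Brunnian word, or is one of fifteen sporadic maps. In particular, exactly sixteen invertible solutions are not direct products.

Igonin and Konstantinou-Rizos derived tetrahedron maps on groups from local Yang–Baxter correspondences and proposed a wider classification. Our theorem gives this classification for word maps on arbitrary groups. It shows that their two correspondences contain no further word solutions, and that four of their commutative maps have no noncommutative word analogues. We also give a Lax matrix for two maps for which they left its existence open.

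**Mathematics Subject Classification 2020:** 16T25, 20E05, 81R12.

**Keywords:** tetrahedron equation, word maps, free groups, local Yang–Baxter equation, Lax representations.

## 1. Introduction

The subject of this paper is the set-theoretical tetrahedron equation [9] on groups. A solution that makes sense on every group and uses only multiplication and inversion is given by three words $f,g,h$ in the variables $x,y,z$. We call it a *word solution*; the term *verbal solution* is also in use.

For the Yang–Baxter equation, the corresponding classification problem goes back to Wada [8]. He found seven invertible types by a computer search, and Ito [5] proved that this list is complete. For the tetrahedron equation on commutative groups, word maps are linear, and such solutions were studied by Hietarinta [2].

For arbitrary groups, the results known to us are partial. Bardakov et al. [1] classified the elementary word solutions, which change only one of the three coordinates. Products of Yang–Baxter maps with maps of one variable appear in [3]. Igonin and Konstantinou-Rizos [4] obtained word solutions which are not products by adding equations to two local Yang–Baxter correspondences. They observed that the commutative versions lie outside Sergeev's list [7], and suggested a wider classification.

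Our results are as follows.

- Theorem 3.1 lists **all** word solutions of the tetrahedron equation. The same list is complete on any single group which satisfies no nontrivial law, for example $GL_n(\mathbb C)$ with $n\ge2$.
- Exactly sixteen invertible word solutions are not direct products (Corollary 4.1). Twelve of them occur in [4].
- The four maps on arbitrary groups derived from correspondences in [4] are the only word solutions contained in those correspondences. Four of the eight maps on commutative groups in [4] cannot be lifted to word solutions (Corollaries 4.3 and 4.4).
- The maps $(x,xz,yx^{-1})$ and $(z^{-1}y,xz,z)$, for which no Lax representation was known in [4], have a $2\times2$ Lax matrix (Proposition 4.5).

Section 2 contains the tools, Section 3 the classification, and Section 4 its consequences.

**Remark 1.1.** Comparing the subwords between the occurrences of one letter is the method of [5], and Lemmas 2.2 and 2.4 adapt arguments from that paper. The case $k=l=1$ of Lemma 2.3 is H. Neumann's classical description of associative words.

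## 2. Tetrahedron maps and words

### 2.1. The tetrahedron equation in a free group

A map $T\colon X^3\to X^3$ is a *tetrahedron map* if
$$T^{123}\circ T^{145}\circ T^{246}\circ T^{356}=T^{356}\circ T^{246}\circ T^{145}\circ T^{123} \tag{1}$$
on $X^6$. The superscripts indicate the factors on which $T$ acts.

Let $T=(f,g,h)$ be a triple of words in $x,y,z$. In the free group $F_6$ on $x_1,\dots,x_6$, put
$$\begin{aligned}
(a_1,a_2,a_3)&=T(x_1,x_2,x_3),&(b_1,b_4,b_5)&=T(a_1,x_4,x_5),&c_6&=h(a_2,b_4,x_6),\\
(p_3,p_5,p_6)&=T(x_3,x_5,x_6),&(q_2,q_4,q_6)&=T(x_2,x_4,p_6),&r_1&=f(x_1,q_4,p_5).
\end{aligned}$$
Then $T$ is a word solution if and only if the following identities hold in $F_6$:
$$\begin{aligned}
f(a_1,x_4,x_5)&=f(r_1,q_2,p_3),&&\text{(E1)}\\
f(a_2,b_4,x_6)&=g(r_1,q_2,p_3),&&\text{(E2)}\\
f(a_3,b_5,c_6)&=h(r_1,q_2,p_3),&&\text{(E3)}\\
g(a_2,b_4,x_6)&=g(x_1,q_4,p_5),&&\text{(E4)}\\
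g(a_3,b_5,c_6)&=h(x_1,q_4,p_5),&&\text{(E5)}\\
h(a_3,b_5,c_6)&=h(x_2,x_4,p_6).&&\text{(E6)}
\end{aligned}$$
These identities already follow if (1) holds on one group which satisfies no nontrivial law.

Two commuting involutions preserve word solutions. The first is
$$\mu T=\big(h(z,y,x),\,g(z,y,x),\,f(z,y,x)\big),$$
which corresponds to conjugating (1) by the permutation $(16)(25)$. The second, $\rho$, writes every word backwards and corresponds to passing to the opposite group. "Up to symmetry" means up to $\mu$ and $\rho$.

### 2.2. Lemmas on words

An element of a free group *involves* a generator $t$ if $t^{\pm1}$ occurs in its reduced form. We omit arguments that a word does not involve. Elements are *independent* if they freely generate a subgroup. Recall that roots in a free group are unique, and that two elements are either independent or powers of one element.

Every element has a unique form
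$$w=\kappa_0t^{e_1}\kappa_1\cdots t^{e_n}\kappa_n,$$
where $e_i\ne0$, the *coefficients* $\kappa_i$ do not involve $t$, and the *inner* coefficients $\kappa_1,\dots,\kappa_{n-1}$ are nontrivial. The powers $t^{e_i}$ are the *$t$-syllables*. Substituting independent elements not involving $t$ for the other generators preserves this form.

For $e\neq0$, the power $w^e$ has at least as many $t$-syllables as $w$. Indeed, the reduced form of $w^{\pm1}$ is obtained from that of $w^e$ by deleting letters. Also, if nontrivial words in disjoint alphabets are substituted for the variables, nothing cancels between the images of different syllables. Hence, if $w(\xi,\eta;t)$ has $n$ $t$-syllables, then $w(\xi,\eta;w(\xi',\eta';t))$ has at least $n^2$.

**Lemma 2.1.** *Let $u_1,\dots,u_k\in F_6$ be independent and not involve the generator $t$, and let $U$ involve $t$. Then $u_1,\dots,u_k,U$ are independent, and $w(u_1,\dots,u_k,U)$ involves $t$ if and only if $w$ involves its last variable.*

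*Proof.* Let $H$ be generated by the five generators other than $t$. By the Kurosh theorem, $H$ is a proper free factor of $K=\langle H,U\rangle$. So $K$ has rank six, its six generators form a basis, and $K=H*\langle U\rangle$. Both claims follow. ∎

We use this lemma, usually without mention, to decide which generators an expression involves. The symbols $\varepsilon,\delta$ denote signs, identified with $\pm1$.

**Lemma 2.2.** *Let $w(\xi,\eta;t)$ involve $t$. Let $A,B,A',B'$ be pairs of elements not involving $t$, such that the four entries of $A',B'$ are independent and*
$$w(A;w(B;t))=w(A';w(B';t)).$$
*Suppose that $\kappa(B)\neq\kappa(B')$ for every nontrivial word $\kappa$. Then $w=\lambda_+t^m\lambda_-^{-1}$, where $\lambda_\pm$ are words in $\xi,\eta$ which coincide if $|m|>1$. Moreover, with $s=\operatorname{sgn}m$,*
$$\lambda_\varepsilon(A)\,\lambda_{\varepsilon s}(B)=\lambda_\varepsilon(A')\,\lambda_{\varepsilon s}(B'),\qquad \varepsilon=\pm. \tag{2}$$

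*Proof.* Put $W=w(\xi,\eta;w(\xi',\eta';t))$. Substituting $(A',B')$ preserves the number of $t$-syllables of $W$. Substituting $(A,B)$ would reduce this number if an inner coefficient became trivial. Hence every coefficient of $W$ takes the same value at $(A,B)$ and at $(A',B')$.

Let $t^m$ be a syllable of $w$. Every inner coefficient of $w(\xi',\eta';t)^m$ is a coefficient of $W$, so by hypothesis there are none. Thus $w^m$, and hence $w$, has one $t$-syllable: $w=\lambda_+t^m\lambda_-^{-1}$. If $|m|>1$, then $\lambda_+=\lambda_-$, since otherwise $w^m$ has an inner coefficient.

In all cases $w^m=\lambda_st^{m^2}\lambda_{-s}^{-1}$. Comparing the two coefficients of $W$ gives (2). ∎

**Lemma 2.3.** *Let $w(\xi,\eta)$ involve both variables. Suppose that*
$$w\big(w(x_1,x_2),x_3^l\big)=w\big(x_1^k,w(x_2,x_3)\big)$$
*for some $(k,l)\ne(0,0)$. Then $w=\xi\eta$ or $w=\eta\xi$.*

*Proof.* If $l\neq0$, the left side involves $x_1$, so $k\neq0$. The converse is symmetric.

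If $w$ has $n$ $\xi$-syllables, the left side has at least $n^2$ $x_1$-syllables and the right side has $n$. So $n=1$, and likewise there is one $\eta$-syllable. Up to reversal, $w=\xi^i\eta^j$ and
$$(x_1^ix_2^j)^ix_3^{lj}=x_1^{ki}(x_2^ix_3^j)^j.$$
The left side must have a single $x_1$-syllable, standing first. Hence $i=1$, and similarly $j=1$. ∎

**Lemma 2.4.** *In a word solution, let $g$ and $h$ be nontrivial and commute. If $g$ is not a power of $z$, then $h=y$.*

*Proof.* The words $g,h$ are powers of one word $w$. By (E6), $w(a_3,b_5,c_6)=w(x_2,x_4,p_6)$. So (E5) reads $q_4=h(x_1,q_4,p_5)$. Since $q_4$ involves $x_2$ or $x_4$, the elements $x_1,q_4,p_5$ are independent. Therefore $h=y$. ∎

### 2.3. Word Yang–Baxter maps

If $f,g$ do not involve $z$, then (E1), (E2), (E4) say exactly that $R=(f,g)$ satisfies the Yang–Baxter equation $R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}$. This equation is preserved by $\rho$ and by the *flip* $R\mapsto(g(y,x),f(y,x))$.

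**Proposition 2.5.** *Up to $\rho$ and the flip, the word Yang–Baxter maps are the following, with $m,n\in\mathbb Z$:*
$$\begin{aligned}
&(x^m,y^n),\quad (x^m,x),\quad (y,x);&&\text{(Y1)}\\
&(x,xy^{-1}x),\quad (x^{-1},xyx);&&\text{(Y2)}\\
&(x,x^nyx^{-n})\ (n\ne0),\quad (y^{-1}x^{-1}y,x^2y),\quad (1,xy).&&\text{(Y3)}
\end{aligned}$$

*Proof.* For independent $f,g$ this is Ito's theorem [5, Theorem 1.1], in which $(W,V)=(g,f)$. We treat commuting $f,g$ directly.

If $g=1$, the equation becomes
$$f(f(x_1,x_2),x_4)=f(f(x_1,1),f(x_2,x_4)).$$
By Lemma 2.3, its solutions are $x^m$, $y$, $xy$ and $yx$. The case $f=1$ follows by the flip.

If $f,g\neq1$, apply Lemma 2.4 to the tetrahedron map $\mathrm{id}\times R$. Either $g=x$, so that $R=(x^m,x)$, or both words are powers of $y$. In the latter case (E1) gives $R=(y,y^m)$. Both maps are solutions. ∎

## 3. Tetrahedron maps on arbitrary groups

### 3.1. The classification

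A word $g$ is *Brunnian* if $g(1,y,z)=g(x,1,z)=g(x,y,1)=1$. An example is $[[x,y],z]$.

**Theorem 3.1.** *A triple of words is a tetrahedron map on every group if and only if, up to symmetry, it is one of the following.*

**(A)** *$(f(x,y),g(x,y),y)$ or $(f(x,y),g(x,y),z^l)$, where $(f,g)$ is a word Yang–Baxter map. Here $l\in\mathbb Z$ for type (Y1), $l\in\{0,1,-1\}$ for type (Y2), and $l\in\{0,1\}$ for type (Y3).*

**(B)** *$(1,g,1)$, where $g$ is Brunnian.*

**(C)** *One of the fifteen maps*
$$\begin{aligned}
S_1&=(y,x,yzx^{-1}),&S_2&=(y,x,yx^{-1}z),&S_3&=(x,xz,x^{-1}y),\\
S_4&=(x,xz,yx^{-1}),&S_5&=(1,xz,1),&S_6&=(x,xz,1),\\
S_7&=(x,xz,z),&S_8&=(1,xz,y),&S_9&=(x,x,x^{-1}y),\\
S_{10}&=(x,y,x^{-1}y),&S_{11}&=(x,xy^{-1}x,x^{-1}y),&S_{12}&=(y^{-1}x^{-1}y,x^2y,xy),\\
S_{13}&=(1,x,yz),&S_{14}&=(1,x,yzx^{-1}),&S_{15}&=(x,x,yzx^{-1}).
\end{aligned}$$

*Proof that these maps are solutions.* When $(f,g)$ is a Yang–Baxter map in $x,y$, only (E3), (E5), (E6) need checking. For $h=y$ they hold identically. For $h=z^l$ they amount to
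$$f(x^l,y^l)=f^l,\qquad g(x^l,y^l)=g^l. \tag{3}$$
Inspection of Proposition 2.5 shows that (3) holds exactly for the stated values of $l$.

For type (B), both sides of every identity equal $1$.

For $S_1,S_2,S_{13},S_{14},S_{15}$ we have $g=x$ and $f\in\{y,x,1\}$, so (E3) and (E5) hold for any $h$. Both sides of (E6) equal $x_4x_2^{-1}x_5x_3^{-1}x_6$ for $S_2$, $x_4x_5x_6$ for $S_{13}$, and $x_4x_5x_6x_3^{-1}x_2^{-1}$ for the other three.

For $S_3,\dots,S_8$ we have $g=xz$ and $f\in\{x,1\}$, so (E1)–(E4) hold for any $h$. Both sides of (E3) equal $x_1^{-1}x_2$ for $S_9,S_{10},S_{11}$, and $x_4^{-1}x_2^{-2}x_1^{-1}x_2x_4$ for $S_{12}$. The remaining common values are:

| Map | (E5) | (E6) |
|---|---|---|
| $S_3$ | $x_1^{-1}x_2x_3^{-1}x_5$ | $x_2^{-1}x_4$ |
| $S_4$ | $x_2x_5x_3^{-1}x_1^{-1}$ | $x_4x_2^{-1}$ |
| $S_5,S_6$ | $1$ | $1$ |
| $S_7$ | $x_3x_6$ | $x_6$ |
| $S_8$ | $x_2x_5$ | $x_4$ |
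| $S_9,S_{10},S_{11}$ | $x_1^{-1}g(x_2,x_4)$ | $x_2^{-1}x_4$ |
| $S_{12}$ | $x_1x_2^2x_4$ | $x_2x_4$ |

∎

Completeness of the list follows from Propositions 3.2–3.5. In all of them, $T=(f,g,h)$ is a word solution.

### 3.2. Maps whose middle word involves $x$ and $z$

**Proposition 3.2.** *If $g$ involves $x$, $y$ and $z$, then $T$ is of type (B).*

*Proof.* In Steps 1–4 we assume that $(f,h)\neq(1,1)$ and reach a contradiction.

*Step 1: $f\ne y$ and $h\neq y$.* By $\mu$, it suffices to exclude $f=y$. In that case (E2) reads
$$g(x_2,x_4,x_5)=g(q_4,x_4,x_5). \tag{4}$$
So $q_4=g(x_2,x_4,p_6)$ involves $x_2$ but neither $x_3$ nor $x_6$. Hence $h=y^n$, and (E6) gives $n\in\{0,1\}$.

The substitution $x_5\mapsto x_5^n$ fixes $q_4$ and turns (4) into $q_4=g(q_4,x_4,x_5^n)$. Since $q_4,x_4,x_5$ are independent, $g(x,y,z^n)=x$, so $q_4=x_2$. Then only the left side of (E4) involves $x_4$, a contradiction.

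*Step 2: the form of $g$.* By $\mu$, assume $h\ne1$. By Lemma 2.4 and Step 1, the words $g,h$ are independent. Hence so are $x_1,p_5,x_2,p_6$.

Suppose that $\kappa(a_1,x_5)=\kappa(x_2,p_6)$ with $\kappa\neq1$. If $\kappa$ is a power of one variable, then $f=y$ or $h=y$, contrary to Step 1. So $\kappa$ involves both variables. Then $a_1$ involves $x_2$ but not $x_1$, and $p_6$ does not involve $x_6$. Thus $f=f(y,z)$ involves $y$, and (E1) reads
$$f(x_4,x_5)=f\big(f(x_4,p_6),f(x_5,x_6)\big).$$
If $f$ involved $z$, the right side would involve $x_6$. So $f=y^n$ with $n^2=n\neq0$, again contrary to Step 1.

Therefore Lemma 2.2 applies to (E4) with $t=x_4$. We obtain $g=\alpha_+y^m\alpha_-^{-1}$, where $\alpha_\pm$ are words in $x,z$ which coincide if $|m|>1$. With $s=\operatorname{sgn}m$,
$$\alpha_\varepsilon(a_2,x_6)\,\alpha_{\varepsilon s}(a_1,x_5)=\alpha_\varepsilon(x_1,p_5)\,\alpha_{\varepsilon s}(x_2,p_6). \tag{5}$$
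For a word $g$ of this form, (5) is equivalent to (E4). So we may again use both symmetries freely.

*Step 3: neither $\alpha_+$ nor $\alpha_-$ involves both $x$ and $z$.* Otherwise, up to symmetry, $\alpha_+=x^iz^j\alpha'$, where $i,j\neq0$ and $\alpha'$ is empty or begins with $x^{\pm1}$. Put
$$U=x_1^i\,p_5^j\,\alpha'(x_1,p_5),\qquad V=a_2^i\,x_6^j\,\alpha'(a_2,x_6).$$
Then (5) gives
$$U^{-1}V=\alpha_s(x_2,p_6)\,\alpha_s(a_1,x_5)^{-1}. \tag{6}$$
On the right, the first factor does not involve $x_1$ and the second does not involve $x_6$. So in the reduced form of (6), no letter $x_1^{\pm1}$ precedes a letter $x_6^{\pm1}$.

The word $U$ does not involve $x_2$, and $V$ does not involve $x_5$. Hence the part of $U$ from its first $x_5^{\pm1}$ onwards, and the part of $V$ from its first $x_2^{\pm1}$ onwards, survive in $U^{-1}V$. In particular, the displayed syllable $x_6^j$ survives. It follows that $\alpha'=1$ and that $a_2^i$ has no $x_1^{\pm1}$ after its first $x_2^{\pm1}$.

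The word $a_2^i$ ends with $\alpha_{-\operatorname{sgn}i}(x_1,x_3)^{-1}$. So $i>0$ and $\alpha_-=z^l$, whence $m=\pm1$. If $i>1$, then $a_2^i$ contains $(\alpha_-^{-1}\alpha_+)(x_1,x_3)$ between two $x_2$-syllables. Therefore $i=1$, and
$$U^{-1}V=p_5^{-j}x_3^jx_2^mx_3^{-l}x_6^j.$$
This word involves $x_5$ and $x_2$, and its only letter $x_2^{\pm1}$ follows all letters $x_5^{\pm1}$.

For $m=-1$, the right side of (6) is $p_6^lx_5^{-l}$, which does not involve $x_2$. For $m=1$ it is $x_2\,(p_6^jx_5^{-j})\,a_1^{-1}$, which begins with $x_2$ if it involves $x_5$. Both cases are impossible.

*Step 4.* Up to symmetry, we now have $\alpha_+=x^i$ and $\alpha_-=z^l$, with $i,l\neq0$ and $m=\pm1$.

If $m=-1$, then (5) gives $a_2^ix_5^l=x_1^ip_6^l$. Only the left side involves $x_2$, which is impossible.

If $m=1$, then (5) gives $a_2^ia_1^i=x_1^ix_2^i$. The exponent sums of $x,y,z$ in $g$ are $(i,1,-l)$, so in $f$ they are $(1-i,0,l)$. The exponent sums of $x_6$ in $p_3$ and $r_1$ are then $l$ and $-l^2$. On the right side of (E1), the exponent sum of $x_6$ is therefore
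$$-(1-i)l^2+l^2=il^2\neq0,$$
whereas the left side does not involve $x_6$. This contradiction proves that $f=h=1$.

*Step 5: $g$ is Brunnian.* Now $b_4=g(1,x_4,x_5)$ and $q_4=g(x_2,x_4,1)$. Suppose that one of them is nontrivial. By $\mu$, let $b_4\neq1$.

If $g$ has $n$ $x$-syllables, the left side of (E4) has at least $n^2$ $x_1$-syllables and the right side has at most $n$. So $n=1$. Then $x_2$ has nonzero exponent sum in $q_4$, so $q_4\ne1$. By the symmetric count, $g$ has one $z$-syllable.

Up to $\rho$, we may write $g=y^kx^iy^lz^jy^m$ with $i,j\neq0$. Setting $x_2=x_4=x_5=1$ in (E4) gives $i=j=1$ by Lemma 2.3. So (E4) is
$$b_4^k\,(x_2^kx_1x_2^lx_3x_2^m)\,b_4^l\,x_6\,b_4^m=q_4^k\,x_1\,q_4^l\,(x_5^kx_3x_5^lx_6x_5^m)\,q_4^m,$$
where $b_4$ involves $x_5$ and $q_4$ involves $x_2$. The parts to the left of $x_1$ give $k=0$. The parts to the right of $x_6$ give $m=0$. The parts to the left of $x_3$ then give $x_2^l=(x_2x_4^l)^l$, so $l=0$. This is impossible, since $g$ involves $y$.

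Thus $b_4=q_4=1$, and (E4) reads $g(a_2,1,x_6)=g(x_1,1,p_5)$. The right side does not involve $x_2$, so $g(x,1,z)$ does not involve $x$. Hence $g(x,1,z)=g(1,1,z)=1$. ∎

**Proposition 3.3.** *If $g$ involves $x$ and $z$ but not $y$, then up to symmetry $T$ is one of $S_3,\dots,S_8$.*

*Proof.* By (E4), Lemma 2.3 and $\rho$, we may assume $g=xz$. Then (E5) is
$$a_3\,h(x_1x_3,a_1x_5,x_6)=h(x_1,x_2p_6,x_3x_6). \tag{7}$$

Suppose that $h$ does not involve $y$. The left side of (E6) then does not involve $x_2$, so $h$ does not involve $x$ either. Now (7) gives $h\in\{1,z\}$.

Suppose instead that $h$ contains $n\geq1$ letters $y^{\pm1}$. The left side of (7) contains at most $n$ letters $x_5^{\pm1}$. The right side contains $n$ copies of $(x_2p_6)^{\pm1}$, each with $n$ such letters.

Consider the word between the last $x_5^{\pm1}$ of one copy and the first $x_5^{\pm1}$ of the next. If the copies have equal signs, its exponent sum in $x_2$ is $\pm1$. If they have opposite signs, it is conjugate to $\kappa(x_1,x_3x_6)$ for an inner coefficient $\kappa$ of $h$. In both cases it is nontrivial, so no letter $x_5^{\pm1}$ cancels. Thus $n^2\le n$, and $n=1$. The exponent sums of $x_5$ now give
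$$h=\alpha(x,z)\,y\,\beta(x,z).$$

The symmetry $\mu\rho$ fixes $g$. So, likewise, either $f\in\{1,x\}$ or $y$ has exponent sum $1$ in $f$. If neither $f$ nor $h$ involves $y$, we obtain $S_5,S_6,S_7$ up to symmetry.

Otherwise we may assume $h=\alpha y\beta$. The parts of (7) to the left of $x_5$ give
$$\alpha(x_1,x_3)\,x_2\,\beta(x_1,x_3)\,\alpha(x_1x_3,x_6)\,a_1=\alpha(x_1,x_3x_6)\,x_2\,\alpha(x_3,x_6). \tag{8}$$
So $y$ has exponent sum $0$ in $f$, and $f=x^k$ with $k\in\{0,1\}$. The parts of (8) to the left of $x_2$ show that $\alpha=x^j$.

If $j=0$, then (8) gives $\beta=x^{-k}$, so $T$ is $S_8$ or $S_4$.

If $j\ne0$, the parts of (E6) to the left of $x_4$ give $a_3^ja_1^j=x_2^j$, that is, $h^j=y^jx^{-kj}$. For $k=0$ this means $h=y$. For $k=1$ the right side is not a proper power, so $j=\pm1$ and $h$ is $yx^{-1}$ or $x^{-1}y$. Since $h$ begins with $x^j$, only $S_3$ remains. ∎

### 3.3. Extensions of Yang–Baxter maps

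**Proposition 3.4.** *If $g$ does not involve both $x$ and $z$, then up to $\mu$ neither $f$ nor $g$ involves $z$.*

*Proof.* By $\mu$, let $g=g(x,y)$.

If $g$ involves both variables, (E4) reads $g(a_2,g(a_1,x_4))=g(x_1,g(x_2,x_4))$. So $a_1$ does not involve $x_3$, as required.

If $g=x^n$ with $n\neq0$, then (E4) gives $n=1$, and (E2) reads $f(x_1,a_1,x_6)=a_1$. If $f$ involved $z$, then $x_1,a_1$ would be independent and the left side would involve $x_6$.

It remains to consider $g=y^n$. This word is fixed by $\mu$, so it suffices to exclude the case in which $f$ involves $z$ and $h$ involves $x$. In that case $q_2=f(x_2,x_4,p_6)$ involves $x_3$. Since (E2) reads $f(x_2^n,x_4^n,x_6)=q_2^n$, we get $g=1$. Then (E2) and (E5) say that
$$f(1,1,z)=1,\qquad h(x,1,1)=1.$$

If $f$ does not involve $x$, it must involve $y$, and then only the right side of (E1) involves $x_3$. So $f$ involves $x$. Writing $f(x,1,1)=x^k$, we have
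$$f(a_1,x_4,x_5)=f(x_1^k,q_2,p_3), \tag{9}$$
and $k\neq0$ because the left side involves $x_1$.

Setting $x_2=x_4=1$ makes $q_2=1$. Since $p_3$ involves $x_6$, equation (9) shows that $f(x,1,z)$ does not involve $z$. Thus $f(x,1,z)=x^k$.

Put $\bar f=f(x,y,1)$. Setting $x_3=x_5=x_6=1$ shows that $(\bar f,1)$ is a Yang–Baxter map, so $\bar f\in\{x^k,xy,yx\}$.

- If $\bar f=x^k$, setting $x_3=x_6=1$ in (9) gives $f(x_1^k,x_4,x_5)=x_1^{k^2}$.
- If $\bar f$ is $xy$ or $yx$, setting $x_2=x_5=x_6=1$ gives $\bar f(x_1,x_4)=f(x_1,x_4,x_3)$.

In both cases $f$ does not involve $z$, a contradiction. ∎

**Proposition 3.5.** *If neither $f$ nor $g$ involves $z$, then up to symmetry $T$ is of type (A) or is one of $S_1,S_2,S_9,\dots,S_{15}$.*

*Proof.* The pair $(f,g)$ is described by Proposition 2.5. If $h$ is a power of one variable, then (E6) gives $h=y$ or $h=z^l$. In the latter case (3) holds, so $T$ is of type (A). Assume from now on that $h$ involves at least two variables.

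**The word $h$ does not involve $z$.** Then (E6) is
$$h(a_3,h(a_1,x_4))=h(x_2,x_4). \tag{10}$$
Suppose that $f$ and $h$ are powers of one word $w$. The left side of (10) is then a word in $w(x_1,x_2)$ and $x_4$ which does not involve $x_1$. So it is a power of $x_4$, which is false. Hence $a_1,a_3$ are independent.

Counting the syllables and the exponent sum of $x_4$ in (10) gives $h=x^iyx^j$. By $\rho$, let $i\neq0$. The parts to the left of $x_4$ give $h^if^i=y^i$, so $y$ has exponent sum $0$ in $f$. By Proposition 2.5, $f$ has the form $y^kx^my^{-k}$. Therefore $h^i=y^if^{-i}$ has at most one $x$-syllable, which forces $j=0$ and $i=\pm1$.

If $i=1$, then $f=y^{-1}x^{-1}y$. So $g=x^2y$ and $T=S_{12}$.

If $i=-1$, then $f=x$, and $g$ is one of $y^n$, $x$, $x^nyx^{-n}$, $xy^{-1}x$. Identity (E5) reads
$$g(x_1^{-1}x_2,x_1^{-1}x_4)=x_1^{-1}g(x_2,x_4).$$
It leaves $g\in\{x,y,xy^{-1}x\}$, which gives $S_9,S_{10},S_{11}$.

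**The word $h$ involves $z$.** The elements $a_1,a_2,b_4$ lie in $\langle x_1,x_2,x_4\rangle$, so $\kappa(a_2,b_4)=\kappa(x_3,x_5)$ only for $\kappa=1$. Apply Lemma 2.2 to (E6) with $t=x_6$. We obtain $h=\lambda_+z^m\lambda_-^{-1}$, where $\lambda_\pm$ are words in $x,y$, not both trivial. With $s=\operatorname{sgn}m$,
$$\lambda_\varepsilon(a_3,b_5)\,\lambda_{\varepsilon s}(a_2,b_4)=\lambda_\varepsilon(x_2,x_4)\,\lambda_{\varepsilon s}(x_3,x_5). \tag{11}$$

Define a function $\nu$ on the four letters $x^{\pm1},y^{\pm1}$ by
$$\nu(x^\delta)=\lambda_\delta(x_1,x_2),\qquad \nu(y^\delta)=\lambda_\delta(a_1,x_4).$$
Then
$$a_3^\delta=\nu(x^\delta)\,x_3^{m\delta}\,\nu(x^{-\delta})^{-1},\qquad b_5^\delta=\nu(y^\delta)\,x_5^{m\delta}\,\nu(y^{-\delta})^{-1}.$$

Let $\lambda_\varepsilon=\ell_1\cdots\ell_d$ be reduced, with $d\geq1$. Compare the normal forms of the two sides of (11) in $\langle x_1,x_2,x_4\rangle*\langle x_3,x_5\rangle$. The powers of $x_3,x_5$ on the left cannot cancel, because $\lambda_\varepsilon$ is reduced. Hence
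$$\nu(\ell_1)=\lambda_\varepsilon(x_2,x_4),\qquad \nu(\ell_i^{-1})=\nu(\ell_{i+1})\quad(i<d),\qquad \nu(\ell_d^{-1})=\lambda_{\varepsilon s}(a_2,b_4), \tag{12}$$
$$\lambda_\varepsilon(x^m,y^m)=\lambda_{\varepsilon s}(x,y). \tag{13}$$

*Case 1: neither $\lambda_+$ nor $\lambda_-$ involves $x$.* Then $h=h(y,z)$ involves both variables. Identities (E3) and (E5) say that
$$w\big(h(x_2,x_3),h(x_4,x_5)\big)=h\big(w(x_2,x_4),w(x_3,x_5)\big)$$
for $w=f$ and $w=g$. Suppose that $w$ involves both variables. The first two distinct generators on the left are then $\{x_2,x_3\}$ or $\{x_4,x_5\}$, while on the right they are $\{x_2,x_4\}$ or $\{x_3,x_5\}$. This is impossible, so each of $f,g$ is a power of one variable.

If $g$ does not involve $x$, then $\mu T$ is of type (A) by the first paragraph of this proof. Otherwise $g=x$, and (E6) reads
$$h\big(h(x_4,x_5),h(a_1,x_6)\big)=h\big(x_4,h(x_5,x_6)\big).$$
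The right side involves neither $x_1$ nor $x_2$, so $f=1$. Lemma 2.3 now gives $T=S_{13}$ up to $\rho$.

*Case 2: $\lambda_\varepsilon=x^j$ with $j\neq0$.* The first relation in (12) gives $\lambda_{\operatorname{sgn}j}=y^j$. By $\rho$, let $j>0$, so that $\lambda_+=y^j$ and $\lambda_-=x^j$.

Since $\nu(x^{-1})\neq\nu(x)$, the second relation in (12) forces $j=1$. Then (13) gives $m=1$, so $h=yzx^{-1}$. The third relation in (12) reads $x_1=a_2$, so $g=x$.

By Proposition 2.5, $f=y$ or $f=x^n$. In the latter case (E3) is equivalent to $(yzx^{-1})^n=y^nz^nx^{-n}$, so $n\in\{0,1\}$. We obtain $S_1,S_{14},S_{15}$.

*Case 3: $\lambda_\varepsilon$ involves $x$ and $y$.* By (12), $\nu(\ell_1)$ involves $x_2$ and $x_4$ but not $x_1$. So $\ell_1=y^{\pm1}$, and $a_1$ involves $x_2$ but not $x_1$. Hence $f=y$.

Now (E3) reads $h(x_2,x_4,x_5)=h(q_4,x_4,x_5)$. So $g$ involves $x$, and $g=x$ by Proposition 2.5. Thus $a_2=x_1$ and $a_1=b_4=x_2$, and (12) says that $\nu$ takes equal values on the two members of each pair
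$$(y^\varepsilon,\ell_1),\quad(\ell_1^{-1},\ell_2),\quad\dots,\quad(\ell_d^{-1},x^{\varepsilon s}).$$

Some pair consists of a letter $x^\delta$ and a letter $y^{\delta'}$. The common value $\lambda_\delta(x_1,x_2)=\lambda_{\delta'}(x_2,x_4)$ is a power of $x_2$, so $\lambda_\delta=y^j$ and $\lambda_{\delta'}=x^j$. Neither word is $\lambda_\varepsilon$. Hence $\delta=\delta'=-\varepsilon$ and $\lambda_{-\varepsilon}=1$.

By $\rho$, let $\varepsilon=+$. Then (13) gives $m=1$. We have $\nu(x^{-1})=\nu(y^{-1})=1$, while $\nu(x)$ and $\nu(y)$ are nontrivial and distinct. The pairs above force $\ell_1=y$, $d\geq2$ and $\ell_2=x^{-1}$. A third letter would have to be $x$, which is impossible in a reduced word. So $\lambda_+=yx^{-1}$ and $T=S_2$. ∎

This completes the proof of Theorem 3.1.

## 4. Invertible maps and the local Yang–Baxter equation

### 4.1. Invertible maps

Call $T$ *nondegenerate* if $f,g,h$ are independent. Every word map which is surjective on a group with no nontrivial law is nondegenerate, since a relation between $f,g,h$ would give a law. Call $T$ a *direct product* if it has the form $(f(x,y),g(x,y),z^l)$ up to $\mu$.

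**Corollary 4.1.** *Exactly sixteen nondegenerate word solutions are not direct products. They are listed below, and all of them are invertible.*

| | $S$ | $\rho S$ | $\mu S$ | $\mu\rho S$ |
|---|---|---|---|---|
| $S_1$ | $(y,x,yzx^{-1})$ | $(y,x,x^{-1}zy)$ | $(yxz^{-1},z,y)$ | $(z^{-1}xy,z,y)$ |
| $S_2$ | $(y,x,yx^{-1}z)$ | $(y,x,zx^{-1}y)$ | $(yz^{-1}x,z,y)$ | $(xz^{-1}y,z,y)$ |
| $S_3$ | $(x,xz,x^{-1}y)$ | $(x,zx,yx^{-1})$ | $(z^{-1}y,zx,z)$ | $(yz^{-1},xz,z)$ |
| $S_4$ | $(x,xz,yx^{-1})$ | $(x,zx,x^{-1}y)$ | $(yz^{-1},zx,z)$ | $(z^{-1}y,xz,z)$ |

*Proof.* Consider a map in Theorem 3.1 other than a direct product or $S_1,\dots,S_4$. It has a trivial component, or has two equal components, or omits a variable. So it is degenerate.

Put $M(x,z)=(x,xz)$ and $N(x,z)=(x,zx^{-1})$, and let $P$ be the transposition. Invertibility follows from
$$\begin{aligned}
S_1&=M^{13}P^{12}N^{13},& S_2&=M^{13}P^{12}(M^{13})^{-1},\\
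S_3&=(M^{13})^{-1}P^{23}M^{13},& S_4&=N^{13}P^{23}M^{13}.
\end{aligned}$$
∎

**Remark 4.2.** The rows $S_1,S_3,S_4$ occur in [4], while the row $S_2$ does not. Up to $\mu$, the four factorisations have the form that Kashaev and Sergeev [6] used to build tetrahedron solutions from pentagon solutions. What is new in Corollary 4.1 is the completeness of the table.

### 4.2. Correspondences and Lax representations

Let $\mathrm L(x)$ be a $2\times2$ matrix over the group ring. Let $\mathrm L_{ij}(x)$ be the $3\times3$ identity matrix with $\mathrm L(x)$ placed in rows and columns $i,j$. The local Yang–Baxter equation is
$$\mathrm L_{12}(u)\mathrm L_{13}(v)\mathrm L_{23}(w)=\mathrm L_{23}(z)\mathrm L_{13}(y)\mathrm L_{12}(x). \tag{14}$$
As in [4], $\mathrm L$ is a *Lax matrix* for $T$ if $(u,v,w)=T(x,y,z)$ implies (14).

For $\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}$ and $\begin{pmatrix}0&x\\x^{-1}&0\end{pmatrix}$, equation (14) gives, respectively, the two correspondences of [4]:
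$$uv=yx,\qquad u^{-1}w=zx^{-1},\qquad wv=yz; \tag{15}$$
$$uw=y,\qquad u^{-1}vw^{-1}=zy^{-1}x,\qquad v=xz. \tag{16}$$

**Corollary 4.3.** *The only word solutions satisfying (15) are $S_1$ and $\mu S_1$. The only ones satisfying (16) are $S_3$ and $\mu\rho S_3$.*

*Proof.* Eliminating $v,w$ from (15) shows that $y^{-1}u$ commutes with $zx^{-1}$. Hence $u=y(zx^{-1})^n$ and $v=(xz^{-1})^nx$. By Theorem 3.1, this middle word occurs only for $n=0$ and $n=-1$. These values give $S_1$ and $\mu S_1$.

The word solutions with $v=xz$ and $uw=y$ are $S_3$, $\mu\rho S_3$, $(1,xz,y)$ and $(y,xz,1)$. Only the first two satisfy the middle equation of (16). ∎

**Corollary 4.4.** *No word solution restricts on commutative groups to any of the following tetrahedron maps from [4]:*
$$\Big(x^2,\frac yx,xz\Big),\qquad \Big(xz,\frac yz,z^2\Big),\qquad \Big(yz,xz,\frac1z\Big),\qquad \Big(\frac1x,xz,xy\Big).$$

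*Proof.* The matrices of exponents are nonsingular, so such a word solution would be nondegenerate. None of the four maps is a direct product, and none is the commutative version of a map in Corollary 4.1. ∎

**Proposition 4.5.** *The maps $S_4=(x,xz,yx^{-1})$ and $\mu\rho S_4=(z^{-1}y,xz,z)$ have the Lax matrix*
$$\mathrm L(x)=\begin{pmatrix}0&1\\x^{-1}&0\end{pmatrix}.$$

*Proof.* Both sides of (14) are antidiagonal. From top to bottom, their entries are $1,\ u^{-1}w^{-1},\ v^{-1}$ and $1,\ y^{-1},\ z^{-1}x^{-1}$. So (14) is equivalent to $wu=y$, $v=xz$. Both maps satisfy these equations. ∎

## 5. Conclusions

We have classified the tetrahedron maps given by group words. Apart from the elementary extensions of Yang–Baxter maps and the Brunnian family, there are fifteen up to symmetry. Four of these fifteen are invertible.

The following questions are not settled here.

- Groups which satisfy a law can carry further word maps solving (1), as Corollary 4.4 shows in the commutative case. Nilpotent and metabelian groups are the next cases to consider.
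- The theorem does not cover rational maps which use addition, such as the Hirota map.
- We have not found a Lax matrix which detects the third component of $S_2$ on noncommutative groups.
- Identities of the shape treated in Lemma 2.2 occur in every $n$-simplex equation. It is natural to ask whether, for each $n$, only finitely many invertible word solutions are not direct products of maps in fewer variables, once $n\ge3$.
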